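\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Unique and Stable Reconstruction of Hamiltonians from Correlations and Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every finite-range Hamiltonian with site-dependent couplings on a large enough lattice is fixed, up to scale and shift, by the two-point correlation functions of any one eigenstate. This removes the assumption in the uniqueness theorem of Qi and Ranard. On a chain, the reduced density matrix of an interval of fixed length already determines the couplings inside it. For the $SU(4)$ spin chain we also prove, without assuming a gap, that correlations and entanglement spectra determine the coupling angle over a wide range with an error that does not grow with length.
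\end{abstract}

\maketitle

\textit{Introduction}.~ A model of quantum matter inferred from measurements can be trusted only if no other model fits the same data, and if small errors in the data cause small errors in the model. Both properties are established for thermal states at fixed temperature \cite{Anshu,Bakshi}. Much less is known for a single eigenstate. Jacoby and Marston \cite{JM} recovered the Hamiltonian of an $SU(4)$ spin chain numerically, from correlation functions on 10 sites and from entanglement on 15 sites. They drew on \cite{Qi} for uniqueness, and left open the effect of noise on the entanglement method. Here, we prove uniqueness for generic local Hamiltonians, and we prove stability for the $SU(4)$ chain at every length $L\geq7$.

Reconstruction from correlations was introduced in \cite{Qi,Chertkov,Greiter}. Qi and Ranard showed that it is unique for almost every Hamiltonian \emph{provided} that one successful example exists for the given lattice and level. They found examples numerically on small chains, and recent work still quotes the theorem with this proviso \cite{Gjonbalaj}. Uniqueness for the local method of \cite{Bairey} likewise rests on counting and numerics. Several generic families are now known to have no second local conserved quantity \cite{Cedillo}, but this excludes only operators that share \emph{all} the eigenstates of the Hamiltonian. Hohenberg-Kohn arguments show that correlations fix the ground-state wavefunction \cite{Quintanilla}, and fix Ising couplings in a transverse field \cite{Simard}. We construct the missing examples on all sufficiently large lattices, for every level, range and site dimension.

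\textit{Model}.~ Consider $L$ sites with $d\geq2$ states each. Interactions act within sets of sites that we call cells. No cell contains another, each cell has at most $k$ sites, and each site lies in at most $k$ cells. We assume that
\begin{itemize}
\item[(a)] the sites can be numbered so that $x$ and $x+1$ always share a cell;
\item[(b)] each cell has a disjoint partner cell, and some third cell meets both;
\item[(c)] each nonempty subset of a cell meets some cell in exactly one site.
\end{itemize}
The standard examples are open or periodic hypercubic lattices in any dimension, with sides at least $3R$. The cells are either the cubes of side $R\geq2$ or the connected sets of $R$ sites. A snake ordering gives (a). A cell placed just beyond, or just on, an extreme site of a set and pointing away from it gives (b) or (c). We write $\mathcal V$ for the complex span of operators acting within one cell, including the identity. ``Almost every Hamiltonian'' refers to Lebesgue measure on the Hermitian elements of $\mathcal V$.

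Symmetric models have measure zero and need separate treatment. The open $SU(4)$ chain of \cite{XVBS,JM} carries the $\mathbf 6$ representation on each site, with
\begin{equation}
H(\theta)=\sum_{i=1}^{L-1}\Big[\cos\theta\,\mathcal C_2(i)+\frac{\sin\theta}{4}\,\mathcal C_2^2(i)\Big].
\end{equation}
The exchange operator $\mathcal C_2$ equals $-5,-1,1$ on the bond representations $\mathbf 1,\mathbf{15},\mathbf{20}$. The $\mathbf 6$ is the vector of $SO(6)$ \cite{Tu}, and we call its six real basis states flavors. Let $P_i$ swap sites $i$ and $i+1$, and let $K_i=\sum_{\alpha\beta}|\alpha\alpha\rangle\langle\beta\beta|$. Then $\mathcal C_2=P_i-K_i$ and $\mathcal C_2^2=1+4K_i$. With $P=\sum_iP_i$ and $K=\sum_iK_i$, and for $-3\pi/4<\theta<\pi/4$, the Hamiltonian is a constant plus a positive multiple of
\begin{equation}
H_t=tP-K,\qquad t=\frac{\cos\theta}{\cos\theta-\sin\theta}.
\label{eq:Ht}
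\end{equation}
This range includes the dimerized phase, the extended valence bond solid at $t=3$, and the transition between them.

\textit{Entanglement}.~ The entanglement spectrum of a region ${\rm A}$ is the spectrum of its reduced density matrix $\rho_{\rm A}$. Take ${\rm A}$ to be one bond of the $SU(4)$ chain, in an invariant state such as a singlet or the equal mixture of all ground states. The eigenvalues $\lambda_1\leq\dots\leq\lambda_{36}$ form blocks of sizes $1$, $15$ and $20$. In any order of the blocks, $\lambda_{18}$ lies in the $\mathbf{20}$, while $\lambda_8$ and $\lambda_{29}$ lie one in the $\mathbf{15}$ and one in the $\mathbf{20}$. Only the $\mathbf{15}$ is odd under the swap, so
\begin{equation}
\av{P_i}=1-30\,(\lambda_8-\lambda_{18}+\lambda_{29}).
\label{eq:bond}
\end{equation}

For the general lattice we need an entangled state that few local operators can annihilate. We use the equal superposition of the words of a classical code. For later use we fix an extra set ${\rm B}$, possibly empty, of at most $k$ sites. It must contain no cell, and its nonempty subsets must obey (c). Configurations are $s\in\mathbb Z_d^L$. A \emph{field} is a sum of functions of single sites, and $S^+$ is the union of the cells that meet the cell $S$. For $L\geq L_0(d,k)$ there are words $s^0,s^1,\dots$ with four properties.
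\begin{itemize}
\item[(i)] Every pattern on each $S^+\cup{\rm B}$ occurs in some word.
\item[(ii)] Any two words differ at three sites outside ${\rm B}$, no two of which share a cell.
\item[(iii)] There are fields $f_j$ with $f_j(s^l)=\delta_{jl}$, and they can be chosen to avoid any given site.
\item[(iv)] If $s$ is not a word, some field vanishes on all words but not at $s$.
\end{itemize}

To build them, color the sites so that no color repeats within any $S^+$ and each site of ${\rm B}$ has a color of its own. Greedy coloring does this with $\chi\leq k^6+k$ colors. If $L\geq3\chi(2d^\chi+1)$, one color class contains disjoint triples $T_*$ and $T_j$, $0\leq j<2d^\chi$. Each of the $d^\chi$ assignments of values to colors defines a configuration. List each of these twice, and form $s^j$ by adding $1$ to the $j$th entry on the sites of $T_j$.

A set $S^+\cup{\rm B}$ has distinct colors and meets at most one triple. One of the two copies is therefore unaltered there, which proves (i). The word $s^j$ takes different values on $T_j$ and $T_*$, and any other word takes equal values. The two thus differ on a whole triple, which proves (ii). Next let $\alpha_j$ be the value of $s^j$ on $T_*$, pick $x_j\in T_j$ and $x_*\in T_*$, and write $[\,\cdot\,]$ for an indicator function. Both
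\begin{align}
f_j&=[s_{x_j}=\alpha_j+1]-[s_{x_*}=\alpha_j+1],\nonumber\\
f_j'&=[s_{x_*}=\alpha_j]-[s_{x_j}=\alpha_j]
\end{align}
satisfy (iii).

Finally, suppose that every field vanishing on the words vanishes at $s$. Then there are numbers $a_j$ with $F(s)=\sum_ja_jF(s^j)$ for all fields $F$. In particular $\sum_ja_j=1$ and $a_j=f_j(s)=f'_j(s)\in\{0,\pm1\}$. Now $a_j=1$ forces $\alpha_j=s_{x_*}$, and $a_j=-1$ forces $\alpha_j\neq s_{x_*}$. Taking $F$ to indicate the value $s_{x_*}$ at $x_*$ shows that exactly one $a_j$ equals $1$. The others then vanish, so $s$ is a word. This proves (iv). We relabel the states on each site so that $s^0=(0,\dots,0)$.

\textit{Reconstruction from correlation functions}.~ Let $\{\mathcal O_m\}$ be a basis of local operators for the traceless Hermitian part of $\mathcal V$. The correlation matrix of a state $\Psi$ is \cite{Qi}
\begin{equation}
\mathcal M^\Psi_{mn}=\tfrac12\av{\{\mathcal O_m,\mathcal O_n\}}-\av{\mathcal O_m}\av{\mathcal O_n}.
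\end{equation}
Since $\vec w\cdot\mathcal M^\Psi\vec w$ is the variance of $\vec w\cdot\vec{\mathcal O}$, the kernel of $\mathcal M^\Psi$ lists the local Hamiltonians that have $\Psi$ as an eigenstate. Let $\mathcal V_{\rm B}$ be the span of $\mathcal V$ and all operators on ${\rm B}$.

\emph{Result 1. Let $L\geq L_0(d,k)$. For almost every Hamiltonian $H$ and every eigenstate $\Psi$, with energy $E$, the only $G\in\mathcal V_{\rm B}$ with $G\Psi=0$ are the multiples of $H-E$. In particular, $\mathcal M^\Psi$ has exactly one zero eigenvalue.}

We first reduce the problem to a single example, which need not be Hermitian. This extends the analyticity argument of \cite{Qi} to complex couplings. The set $\mathcal U\subset\mathcal V$ of operators with nondegenerate spectrum is the complement of a complex hypersurface, so it is dense and connected. The pairs $(H,E)$, with $H\in\mathcal U$ and $E$ an eigenvalue, form a covering space $\mathcal Y$ of $\mathcal U$. Consider the decoupled operators
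\begin{equation}
\sum_xg_x\,{\rm diag}(e_{x,0},\dots,e_{x,d-1})\,g_x^{-1}
\end{equation}
with $E=\sum_xe_{x,0}$. Here $g_x\in GL(d,\mathbb C)$, and the complex levels $e_{x,\alpha}$ avoid finitely many hyperplanes. This family is connected. Permuting the levels on each site shows that it contains all $d^L$ points of $\mathcal Y$ above one operator. Hence $\mathcal Y$ is connected.

The spectral projector $\Pi$ is holomorphic on $\mathcal Y$. Suppose a matrix depending linearly on $\Pi$ has a nonzero minor at one simple eigenvalue of one $H\in\mathcal V$. The minor is nonzero at nearby points of $\mathcal Y$, so it vanishes on no open subset of $\mathcal Y$. On each sheet, its restriction to Hermitian $H$ is then a nonzero real-analytic function. Thus \emph{a rank attained at one simple eigenvalue is attained or exceeded at every eigenvalue of almost every Hamiltonian}. We apply this continuation principle to the map $G\mapsto G\Pi$.

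The example starts from a diagonal operator $H_0\in\mathcal V$, viewed as a function of $s$, that vanishes on every word. A \emph{flip} $\mu$ acts on configurations with one specified pattern on a cell, and adds $1$ at every site of that cell. We write $\Delta_\mu F(s)=F(\mu s)-F(s)$ and require that
\begin{itemize}
\item[(1)] $H_0(s)\neq0$ unless $s$ is a word;
\item[(2)] for each $x$, the average of $H_0$ over all other sites is a nonconstant function of $s_x$;
\item[(3)] $\Delta_\mu\Delta_\nu H_0\not\equiv0$ for all flips $\mu,\nu$ on partner cells.
\end{itemize}
These conditions exclude finitely many linear subspaces, so it is enough to meet each separately. Property (iv) handles (1). For the others use $F-\sum_jF(s^j)f_j$, which vanishes on the words. For (2), take $F=[s_x=0]$ and let the $f_j$ avoid $x$. For (3), take sites $x,y$ that share a cell, one from each partner. Set $F=[s_x=\sigma_x][s_y=\sigma_y]$, where $\sigma$ is the pattern being flipped. Fields do not contribute to the double difference.

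Next we mix the degenerate words. Order configurations as base-$d$ numbers, with site $L$ most significant. A \emph{move} $\mu$ is a matrix unit $\hat\mu=|\sigma'\rangle\langle\sigma|$ on a subset of a cell. Let $V=\sum_\mu v_\mu\hat\mu$ run over all ascending moves, and set
\begin{equation}
H=D-V,\qquad D=H_0+\sum_{j\geq1}\eta_jf_j .
\end{equation}
This matrix is triangular. We seek $H\psi=0$ with $\psi=1$ on every word. Off the words, the equation gives $\psi(s)=(V\psi)(s)/D(s)$ recursively. At $s^0$ it holds automatically, and at the other words it reads
\begin{equation}
\eta_j=\sum_{\text{links to }s^j}\ \prod_{\text{moves}}v_\mu\prod_{\text{intermediate }s}\frac1{D(s)} .
\label{eq:eta}
\end{equation}
A \emph{link} is a sequence of ascending moves from one word to another that visits no word in between. The right side is analytic near $(\eta,v)=0$ and vanishes at $v=0$. The implicit function theorem gives an analytic solution $\eta(v)$ with $\eta(0)=0$.

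The eigenvalue $0$ is simple if every $\eta_j\neq0$. To show $\eta_j\not\equiv0$, write the word $s=s^j$ onto $s^0$ from left to right. Let $y\geq3$ be its last nonzero site. Apply $(0,0)\to(s_1,1)$ on sites $1,2$, and then $(1,0)\to(s_x,1)$ on sites $x,x+1$ in turn, ending with $(1,0)\to(s_{y-1},s_y)$. These moves ascend and are allowed by (a). The part of this path after the last earlier word, $s^i$, is a link. Its moves can act on $s^i$ in only one order, because each needs the $1$ left by its predecessor.

Every term obtained by iterating Eq.~(\ref{eq:eta}) is a product over links. Suppose such a product has the same monomial in $v$ as our link. A move changes any field by a fixed amount, so the total change of $f_l$ over these links is $\delta_{lj}-\delta_{li}$. Arrivals and departures therefore balance at each word, apart from one departure at $s^i$ and one arrival at $s^j$. Ascending links form no cycles, so they join into one path from $s^i$ to $s^j$. The order of its moves is forced, so it is our link. The coefficient of the monomial is thus $\prod H_0(s)^{-1}\neq0$.

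Now fix $v$ with every $v_\mu\neq0$ and every $\eta_j(\epsilon v)\not\equiv0$, and replace $V$ by $\epsilon V$. For small $\epsilon\neq0$ the eigenvalue is simple. Its eigenvector is $\psi=\psi_0+\epsilon\psi_1+\dots$, where $\psi_1$ vanishes on the words and
\begin{equation}
\psi_0=\sum_j|s^j\rangle,\qquad\psi_1(s)=\frac{(V\psi_0)(s)}{H_0(s)}
\end{equation}
elsewhere. Suppose that two independent elements of $\mathcal V_{\rm B}$ annihilate $\psi$ for all small $\epsilon$. By the Smith normal form of an analytic matrix, they can be chosen analytic in $\epsilon$ and independent at $\epsilon=0$. One of them, $G_0+\epsilon G_1+\dots$, then has $G_0$ not proportional to $H_0$. It satisfies
\begin{equation}
G_0\psi_0=0,\qquad G_0\psi_1+G_1\psi_0=0 .
\label{eq:orders}
\end{equation}
We show that this is impossible.

By (ii) the vectors $G_0|s^j\rangle$ have disjoint supports, so each vanishes. A nonzero off-diagonal element of $G_0$ changes sites within one cell or within ${\rm B}$. It depends only on the patterns on $S^+\cup{\rm B}$, where $S$ is any cell containing a changed site. By (i) it would also appear in some $G_0|s^j\rangle$. Hence $G_0$ is diagonal and vanishes on the words.

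Let $\mu$ be an ascending flip of the cell $S$, and let $s$ be a word on which it acts. By (ii), no other word contributes to the second of Eqs.~(\ref{eq:orders}) at $\mu s$, so
\begin{equation}
v_\mu\,G_0(\mu s)/H_0(\mu s)=-\langle\mu s|G_1|s\rangle .
\end{equation}
Only the term of $G_1$ on $S$ can change every site of $S$, so the right side depends on $\mu$ alone. There is therefore a number $u_\mu$ such that
\begin{equation}
\Delta_\mu G_0=u_\mu\,\Delta_\mu H_0
\label{eq:u}
\end{equation}
on the words. Both sides depend only on $S^+\cup{\rm B}$, so (i) extends Eq.~(\ref{eq:u}) to every configuration on which $\mu$ acts. For a descending flip, the inverse move gives the same relation.

Flips on partner cells commute. Hence $(u_\mu-u_\nu)\Delta_\mu\Delta_\nu H_0=0$, and by (b) and (3) all flips of $S$ share one value $u_S$. Thus $G_0-u_SH_0$ is unchanged when $1$ is added throughout $S$. Its average over all sites other than $x\in S$ is then constant. By (2), overlapping cells have the same $u_S$, and by (a) all cells share one value $u$.

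Finally, expand $G_0-uH_0$ in the characters $e^{2\pi iq\cdot s/d}$. Each $q$ that occurs is supported in a cell or in ${\rm B}$, and obeys $\sum_{x\in S}q_x=0$ mod $d$ for every cell $S$. Condition (c) leaves only $q=0$. The remaining constant vanishes on the words, so $G_0=uH_0$. This contradiction supplies the example and proves Result 1.

\textit{Reconstruction from noisy correlation functions}.~ Sensitivity to noise is set by the smallest nonzero eigenvalue of the correlation matrix \cite{Qi,Gjonbalaj}. For the $SU(4)$ chain this is the curvature of the variance minimum computed in \cite{JM}. We show that it is extensive.

\emph{Result 2. Let $I$ be a closed subinterval of $(-3\pi/4,\pi/4)$ that does not contain $-\pi/2$. There is a $c>0$, depending only on $I$, such that for all $L\geq7$, all $\theta\in I$ and all ground states,}
\begin{align}
{\rm Var}_\theta\,H(\theta')&\geq cL\sin^2(\theta'-\theta),\label{eq:var}\\
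\av{[P,[P,K]]}_\theta&\geq cL,\label{eq:comm}\\
\av P_\theta-\av P_{\theta'}&\geq cL\,(\theta'-\theta).\label{eq:mono}
\end{align}
\emph{Here $\theta'$ is arbitrary in Eq.~(\ref{eq:var}), and $\theta<\theta'\in I$ in Eq.~(\ref{eq:mono}).}

The idea is that a positive wavefunction which is nearly an eigenstate of both $P$ and $K$ must nearly optimize both, and no state does so. Below, $C$ denotes constants independent of $L$ and of $\theta\in I$.

The moves of $H_t$ are swaps of unequal flavors and pair changes $\alpha\alpha\to\beta\beta$. For $t<0$ their matrix elements are $-h_\mu$, with $h_\mu=|t|$ or $1$. For $t>0$ the same holds after each configuration is multiplied by $-1$ for every pair $i<j$ with $s_i>s_j$ \cite{Kennedy,Hakobyan}. This sign reverses the off-diagonal part of each $P_i$ and leaves $K_i$ alone, so every term still acts on one bond.

The moves conserve the parity of the number of sites of each flavor. They connect all configurations with equal parities, since we may sort the flavors and convert all pairs to one flavor. By the Perron-Frobenius theorem, each parity sector has a unique normalized lowest state $\psi>0$, with energy $E$. We work in any one sector.

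If $G$ is real and symmetric with off-diagonal elements $-h^G_\mu$, and $g(s)=(G\psi)(s)/\psi(s)$, direct expansion gives
\begin{equation}
\langle f'\psi|G-g|f\psi\rangle=\frac12\sum_{\mu,s}h^G_\mu\,\psi(s)\psi(\mu s)\,\Delta_\mu f'\,\Delta_\mu f
\label{eq:dirichlet}
\end{equation}
for real functions $f,f'$. Sums include only configurations on which the moves act. We use this standard identity for $H_t$, where $g=E$, and for $Q_1={\rm sgn}(t)P$ and $Q_2=-K$, where $|t|g_1+g_2=E$. All three have $h^G_\mu\geq0$. Define the spectral moments $m_p=\sum_{n}|\langle n|P|\psi\rangle|^2(E_n-E)^p$, summed over the excited states of the sector. Then
\begin{equation}
m_1=\frac12\sum_{\mu,s}h_\mu\,\psi(s)\psi(\mu s)\,(\Delta_\mu g_1)^2 .
\label{eq:m1}
\end{equation}
The main task is to show that $m_1\geq cL$.

We first control the ratios $r_\mu(s)=\psi(\mu s)/\psi(s)$, by an iteration modeled on Moser's for elliptic equations \cite{Moser}. Averages are taken with weight $\psi^2$. Let $N_p=\max_\mu\av{r_\mu^p}$, so that $N_2\leq1$. In Eq.~(\ref{eq:dirichlet}) put $G=H_t$, $f=\hat\mu\psi/\psi$ and $f'=f^p$, with $p\geq2$. Every term on the right is nonnegative, and those from $\mu$ and its inverse sum to $h_\mu\av{r_\mu^{-p}}$.

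The left side is $\langle f^p\psi|[H_t,\hat\mu]|\psi\rangle$, and only the bond of $\mu$ and its two neighbors enter the commutator. Their off-diagonal parts contribute nonpositively to $H_t\hat\mu\psi$. Dropping that contribution gives $([H_t,\hat\mu]\psi)(\mu s)\leq C\psi(s)[1+\sum_\nu r_\nu(s)]$, with $\nu$ on those three bonds. Therefore
\begin{equation}
\av{r_\mu^{-p}}\leq C\Big\langle r_\mu^{1-p}\Big(1+\sum_\nu r_\nu\Big)\Big\rangle .
\end{equation}
H\"older's inequality yields $\av{r_\mu^{-p}}\leq C_p(1+N_p)$. A change of variable gives $\av{r_\mu^{p+2}}=\av{r_{\mu^{-1}}^{-p}}$, so $N_{p+2}\leq C_p(1+N_p)$. By induction, every positive and negative moment of $r_\mu$ is bounded independently of $L$.

The same then holds for $r_\gamma(s)=\psi(\gamma s)/\psi(s)$, where $\gamma$ is a sequence of moves of bounded length. Indeed $\av{r_{\gamma\mu}^p}=\av{r_{\mu^{-1}}^{2-p}r_\gamma^p}$, and the Cauchy-Schwarz inequality allows induction on the length.

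Now take a window $W$ of $\ell$ consecutive sites, and let $m_W$ be the part of Eq.~(\ref{eq:m1}) from moves inside $W$. For $g=g_1$ or $g_2$, and for $\gamma$ and $\nu$ inside $W$, Cauchy-Schwarz gives
\begin{equation}
\big\langle|\Delta_\nu g(\gamma s)|\big\rangle\leq C\sqrt{m_W}\,\big\langle r_\gamma^{-1}r_{\nu\gamma}^{-1}\big\rangle^{1/2}\leq C\sqrt{m_W}.
\end{equation}
Two patterns on $W$ with equal parities are joined by at most $6^\ell$ such moves. Summing along these paths,
\begin{equation}
\big\langle\max_{s'}|g(s')-g(s)|\big\rangle\leq C_\ell\sqrt{m_W},
\label{eq:osc}
\end{equation}
where $s'$ runs over the configurations of the sector that agree with $s$ outside $W$.

For each pattern $z$ on $W$, choose a real normalized trial state $\phi_z$ on $W$ with the parities of $z$. The operators $\Lambda_z=|\phi_z\rangle\langle z|$ reset the window and obey $\sum_z\Lambda_z^\dagger\Lambda_z=1$. For $Q=Q_1$ or $Q_2$, Eq.~(\ref{eq:dirichlet}) shows that $Q-g\geq0$. This is the familiar local-energy bound (see for instance \cite{Farhi}). Together with Eq.~(\ref{eq:osc}) it gives
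\begin{equation}
\sum_z\av{\Lambda_z^\dagger Q\Lambda_z}\geq\sum_z\av{\Lambda_z^\dagger g\Lambda_z}\geq\av Q-C_\ell\sqrt{m_W}.
\end{equation}
The reset does not affect bonds outside $W$, and at most two bonds cross its edge. The part $Q_W$ inside the window therefore obeys
\begin{equation}
\av{Q_W}\leq\max_z\langle\phi_z|Q_W|\phi_z\rangle+O(1)+C_\ell\sqrt{m_W},
\label{eq:transfer}
\end{equation}
where $O(1)$ is an absolute constant.

Let $\ell$ be a multiple of six. We use a basis configuration on the first six sites of $\phi_z$ to set the parities, and fill the rest in one of three ways, including the inversion sign when $t>0$. Dimer singlets give $K_W\geq3\ell-O(1)$. Totally antisymmetric blocks of six sites give $P_W\leq-2\ell/3+O(1)$. A single flavor gives $P_W\geq\ell-O(1)$.

For $t>0$ we combine the first two with the bond inequality $P_i-K_i/3\geq-1$. Equation~(\ref{eq:transfer}) then forces $C_\ell\sqrt{m_W}\geq2\ell/3-O(1)$. For $t<0$ we combine the first and third with
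\begin{equation}
\Omega=K_i+K_{i+1}+10(P_i+P_{i+1})\leq25.6 ,
\label{eq:three}
\end{equation}
which forces $C_\ell\sqrt{m_W}\geq(13-12.8)\ell-O(1)$.

To check Eq.~(\ref{eq:three}), let $e_{ab}$ be the three-site state with $\sum_\alpha|\alpha\alpha\rangle$ on sites $a,b$ and a fixed flavor on the third site. With $e_\pm=e_{12}\pm e_{23}$,
\begin{equation}
\Omega e_+=17e_++20e_{13},\quad\Omega e_{13}=11e_+,\quad\Omega e_-=15e_- .
\end{equation}
The largest eigenvalue is $(17+\sqrt{1169})/2<25.6$. On the orthogonal complement of all these states, both $K$ terms vanish and $\Omega\leq20$.

For a sufficiently large fixed $\ell$, then, $m_W$ is bounded below. Adding disjoint windows gives $m_1\geq cL$ for $L\geq\ell$. For $7\leq L<\ell$, continuity on $I$ reduces the claim to $m_1>0$. If $m_1=0$, then $g_1$ and $g_2$ are constant on the sector. But $g_2(s)$ is zero when no two neighbors have equal flavors, and negative otherwise. Both cases occur in every sector. Sorting $L\geq7$ flavors produces equal neighbors. On the other hand, the six flavor counts can be chosen with the required parities and within two of each other. None then exceeds $L/2$, so equal neighbors can be avoided. Hence $m_1\geq cL$ for all $L\geq7$.

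The rest follows from standard sum rules, after decreasing $c$. We have $2m_1=\av{[P,[P,K]]}$. With $J=i[H_t,P]$ we also have $2m_3=\av{[J,[H_t,J]]}\leq CL$, because the commutator is a sum of $O(L)$ bounded terms. H\"older's inequality gives
\begin{equation}
m_0\geq m_1^{3/2}m_3^{-1/2}\geq cL,\qquad m_{-1}\geq m_1^2/m_3\geq cL .
\end{equation}
For operators built from $P$ and $K$, any ground state acts as a mixture of sector ground states. This proves Eq.~(\ref{eq:comm}), and ${\rm Var}\,P\geq cL$ since $m_0$ is the variance within a sector. Eliminating $K$ with Eq.~(\ref{eq:Ht}) gives
\begin{equation}
{\rm Var}_\theta\,H(\theta')=\frac{\sin^2(\theta'-\theta)}{(\cos\theta-\sin\theta)^2}\,{\rm Var}_\theta\,P ,
\end{equation}
and Eq.~(\ref{eq:var}) follows.

In each sector $d^2E/dt^2=-2m_{-1}$, so $E+cLt^2$ is concave, and so is its minimum over sectors. In any ground state, $\av P$ lies between the one-sided derivatives of the ground-state energy. Since $dt/d\theta\geq1/2$, Eq.~(\ref{eq:mono}) follows, and Result 2 is proved.

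The stationarity condition $\av{[H_t,[P,K]]}=0$, of the type used in \cite{Bairey}, now yields a formula whose denominator is guaranteed to be extensive:
\begin{equation}
t=\frac{\av{[K,[P,K]]}}{\av{[P,[P,K]]}} .
\end{equation}
It involves correlators on at most four adjacent sites. A small error $\varepsilon$ in each changes $\theta$ by at most $C\varepsilon$ at any length. The condition $L\geq7$ is sharp. For $L\leq6$, a totally antisymmetric state minimizes every bond for all $t\geq3$, and so cannot reveal $t$.

\textit{Reconstruction from entanglement}.~ The method of \cite{Turkeshi,JM} fits $\rho_{\rm A}$ to the Bisognano-Wichmann form, which is approximate on a lattice and is motivated by Lorentz invariance. Our results give two exact alternatives.

Consider a chain whose cells are $R$ consecutive sites. Let ${\rm A}$ be an interval, let ${\rm B}$ consist of its first and last $R-1$ sites, and let $H_{\rm A}$ collect the terms of $H$ inside ${\rm A}$. Tracing $[H,|\Psi\rangle\langle\Psi|]=0$ over everything except ${\rm A}\setminus{\rm B}$ shows that $G=H_{\rm A}$ solves
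\begin{equation}
\Tr_{\rm B}\,[G,\rho_{\rm A}]=0 .
\label{eq:local}
\end{equation}
This linear equation appears in \cite{Bairey}, where uniqueness of its solution was expected but not proved.

\emph{Result 3. Let ${\rm A}$ have at least $L_0(d,2R)$ sites, in a chain of any length. For almost every Hamiltonian and every eigenstate, the only range-$R$ operators on ${\rm A}$ that solve Eq.~(\ref{eq:local}) are multiples of $H_{\rm A}$ plus operators on ${\rm B}$ alone.}

These operators are always solutions, and the coefficients of Eq.~(\ref{eq:local}) are linear in the spectral projector. By the continuation principle we need only one example with no other solution. Decouple ${\rm A}$, and give the remaining sites nondegenerate on-site terms. The set ${\rm B}$ contains no cell, and its subsets obey (c), as we see by using cells that point into ${\rm A}$. We may therefore choose a generic $H_{\rm A}$ that satisfies Result 1 with this ${\rm B}$. Let $\psi$ be its ground state.

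Write $\psi$, $G\psi$ and $G^\dagger\psi$ as matrices $X$, $Y$ and $Z$, with rows indexed by configurations of ${\rm A}\setminus{\rm B}$ and columns by those of ${\rm B}$. Equation~(\ref{eq:local}) becomes $YX^\dagger=XZ^\dagger$. By Result 1 no nonzero operator on ${\rm B}$ annihilates $\psi$, so $X^\dagger X$ is invertible and
\begin{equation}
Y=X\,Z^\dagger X(X^\dagger X)^{-1}.
\end{equation}
This says that $G\psi=M_{\rm B}\psi$ for an operator $M_{\rm B}$ on ${\rm B}$. Result 1 then makes $G-M_{\rm B}$ a multiple of $H_{\rm A}-E$, which proves Result 3.

For the $SU(4)$ chain, eigenvalues alone suffice. Combining Eqs.~(\ref{eq:bond}) and (\ref{eq:mono}) gives the following bound.

\emph{Result 4. Let $L\geq7$ and $\theta,\theta'\in I$. Suppose the ordered bond entanglement spectra of invariant ground states at $\theta$ and $\theta'$ agree to within $\varepsilon$ on every bond. Then $|\theta-\theta'|\leq90\varepsilon/c$.}

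Exact spectra in fact determine $\theta$ on all of $(-3\pi/4,\pi/4)$. Concavity of the ground-state energy in $t$ makes $\av P$ nonincreasing there, and any two angles enclose an interval on which Eq.~(\ref{eq:mono}) applies. Converting a measured spectrum into $\theta$ still requires the curve $\av P_\theta$ from a forward calculation.

\textit{Conclusion}.~ We have shown that one eigenstate determines a generic local Hamiltonian on every sufficiently large lattice, and that on a chain a region of fixed size determines its own couplings. For the $SU(4)$ chain, correlations and entanglement spectra both give errors that are uniform in length. Several questions remain. Our $L_0$ is large, $396$ for an open nearest-neighbor qubit chain with ${\rm B}$ empty, whereas numerics succeed on $12$ sites \cite{Qi}. Results 1 and 3 do not cover ensembles restricted to be translation invariant, and they assume exact data. With site-dependent couplings some growth of the global error with length is unavoidable, because slow modulations of the energy scale are hard to detect \cite{Qi,Senge}. For the $SU(4)$ chain we have not evaluated $c$, and our linear error bound is not uniform as $\theta\to-\pi/2$. The range $\pi/4\leq\theta\leq\pi/2$, where our positivity argument does not apply, remains open. In the remaining, ferromagnetic range the ground states do not depend on $\theta$, so no method can recover it.

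\end{document}
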